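# Paced Time-Transformed Test for Bubbles under Arbitrary Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kurozumi, Skrobotov and Tsarev obtained an asymptotically pivotal bubble test by deforming the time axis. Their volatility is deterministic and bounded, and their shocks have more than six moments. We show that their test can have asymptotic size arbitrarily close to one when volatility reacts to past shocks. We then construct a sequential deformation for which the same critical values are valid under every volatility process. It requires $p>2$ conditional moments, and with $p=2$ no valid test has power. The new test loses no local power under homoskedasticity and attains the minimax detection boundary. Suppose that the volatility level varies by a factor $R$ and the explosive root is $1+\delta$. The boundary is $T\delta\asymp\sqrt{1+\log R}$ for $R\le T^{1/2-\epsilon}$, and it jumps to $T\delta\asymp\log R$ for $R\ge T^{1/2+\epsilon}$.

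Keywords: Explosive autoregression; Stochastic volatility; Leverage; Time-transformed data; Detection boundary

**JEL Codes: C12, C22**

## 1 Introduction

This paper asks how much must be assumed about volatility in order to test for a bubble. The standard tools are the supremum Dickey–Fuller (SADF) test of Phillips, Wu and Yu (2011) and its generalization (GSADF) by Phillips, Shi and Yu (2015). Harvey et al. (2016) showed that shifts in volatility distort the size of the SADF test, and they corrected it by the wild bootstrap. Harvey, Leybourne and Zu (2020) obtained a pivotal test from the signs of the increments, at the cost of a zero-median condition. Kurozumi, Skrobotov and Tsarev (2020, henceforth KST) applied the time deformation of Cavaliere and Taylor (2007). They recovered the homoskedastic null distribution for deterministic càdlàg volatility that is bounded above and away from zero, with $p>6$ moments. Their consistency theorem concerns a fixed explosive root and a known variance profile.

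Later work has widened the class of volatility processes. Harvey et al. (2024), following Beare (2018), rescale the increments by a kernel estimate of unconditional volatility and allow conditional heteroskedasticity. Sarkar and Wells (2026) allow persistent stochastic volatility whose running average is asymptotically constant across the sample. Boswijk, Yu and Zu (2024) handle non-stationary stochastic volatility and jumps with high-frequency data. They assume that volatility is independent of the Brownian motion driving the price, and they leave leverage for future research. The sufficient conditions of Boswijk et al. (2021) for the wild bootstrap also exclude leverage.

We propose a test whose asymptotic validity requires no condition on volatility and no symmetry of the shocks. It uses the critical values of KST. Its null rejection probability tends to the nominal level whenever volatility stays in a band of ratio at most $T^{1/2-\epsilon}$. Otherwise it may be conservative, although a randomized version is asymptotically exact in all cases. We also determine how weak a bubble can be detected by any valid test. The answer has a phase transition at the ratio $\sqrt T$, and our test attains it on both sides without knowing which side applies.

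Several ingredients are borrowed. Sampling by accumulated information goes back to Lai and Siegmund (1983). Astill et al. (2023) standardize increments by a backward-looking variance estimate when monitoring for bubbles. The sign of the lagged level is the instrument of So and Shin (1999), and our reflected sum is the CUSUM of Page (1954). What we add is a pacing rule that makes the combination valid for all volatility processes, together with the matching bounds on power.

Section 2 states the model. Section 3 explains why the variance profile fails under leverage, defines the test and gives its null distribution. Section 4 treats power, and Section 5 concludes. All proofs are in the Appendix.

## 2 Model and Assumptions

We measure the series from its initial observation, so that $y_0=0$, and consider

$$x_t:=\Delta y_t=\delta_ty_{t-1}+\varepsilon_t,\qquad \varepsilon_t=\sigma_te_t,\qquad t=1,\dots,T. \tag{1}$$

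All variables may depend on $T$. The null hypothesis is that $\delta_t=0$ for all $t$.

For the alternative, fix $0\le\tau_1<\tau_2\le1$ and $\bar\delta<\infty$, and put $T_i=\lfloor\tau_iT\rfloor$. Then $\delta_t=0$ for $t\le T_1$, and $\delta_t=\delta\in(0,\bar\delta]$ for $T_1<t\le T_2$, where $\delta$ may depend on $T$. The coefficients after $T_2$ are unrestricted, so any collapse is allowed.

**Assumption 1.** For some filtration $\{\mathcal F_t\}$, $\sigma_t\ge0$ is $\mathcal F_{t-1}$-measurable and $e_t$ is $\mathcal F_t$-measurable. For constants $p>2$ and $K<\infty$,

$$E[e_t|\mathcal F_{t-1}]=0,\qquad E[e_t^2|\mathcal F_{t-1}]=1,\qquad E[|e_t|^p|\mathcal F_{t-1}]\le K.$$

Thus $\sigma_t$ is merely the conditional standard deviation. It need not have bounds, moments or a limit. It may depend in any way on past prices and on unobserved variables. We write $\mathcal P_0$ for the class of null processes that satisfy Assumption 1.

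To discuss power we need a measure of how far volatility moves.

**Assumption 2.** $\sigma_t=\omega_t\nu_t$, where $\omega_t>0$ is non-random with $\max_t\omega_t/\min_t\omega_t\le R_T$, and $\nu_t\ge1$ is $\mathcal F_{t-1}$-measurable with $E\nu_t^p\le B$.

The level $\omega_t$ may be arbitrarily rough. The factor $\nu_t$ accommodates GARCH effects and leverage. The volatility of KST has $\nu_t=1$ and $R_T=O(1)$.

We write $\mathcal P_1(\delta,R_T)$ for the class of alternatives that satisfy Assumptions 1 and 2. The constants $p,K,B$ are fixed, and the test does not use them. Enlarging them if necessary, we take $B\ge2$ and $K\ge\max\{3^{p/2},E|N(0,1)|^p\}$.

## 3 Deformation of Time Domain When Volatility Depends on the Past

Fix a minimum window $r_0\in(0,1)$. For a path $f$, define

$$DF(f;r_1,r_2)=\frac{f(r_2)^2-f(r_1)^2-(r_2-r_1)}{2\left(\int_{r_1}^{r_2}f(r)^2dr\right)^{1/2}},$$

with the value $-\infty$ if the denominator vanishes. Let $W$ be a standard Brownian motion. Under homoskedasticity, the null limits of the GLS-demeaned SADF and GSADF statistics are

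$$\mathcal S=\sup_{r_0\le r_2\le1}DF(W;0,r_2),\qquad \mathcal{GS}=\sup_{r_0\le r_2\le1,\ 0\le r_1\le r_2-r_0}DF(W;r_1,r_2).$$

Up to rounding, the statistics $STADF$ and $GSTADF$ of KST take the same suprema for the path

$$f(r)=y_{\lfloor\hat\eta^{-1}(r)T\rfloor}\big/(\hat{\bar\omega}\sqrt T).$$

Here $\hat\eta(s)$ estimates the variance profile $\eta(s)$, which is the share of total variance accrued by date $sT$, and $\hat{\bar\omega}^2$ estimates the average variance $\bar\omega^2$. Both depend on the whole sample. This matters when later volatility depends on earlier shocks.

**Proposition 1.** *Let $e_t$ be i.i.d. $N(0,1)$. For every $c\in\mathbb R$ and $\gamma>0$, there is a predictable volatility with two fixed positive values and at most one break such that $\liminf_T P(STADF>c)\ge1-\gamma$ under the null hypothesis.*

We therefore build the deformation sequentially. Take an integer $k\ge2$, and put $h=k/T$ and $\lambda=1-1/k$. With $\operatorname{sgn}(0)=1$, define

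$$v_k=\frac1k\sum_{t=1}^kx_t^2,\qquad v_t=\lambda v_{t-1}+\frac{x_t^2}{k},\qquad z_t=\frac{\operatorname{sgn}(y_{t-1})\,x_t}{\sqrt{Tv_{t-1}}}\qquad(t>k).$$

The moving average $v_t$ need not estimate $\sigma_t^2$ well. To protect against its errors, we keep a ledger $L_t$ that may not run much ahead of calendar time. Choose a threshold $a>0$ and a penalty $\ell>0$, and set $\xi_t=L_t=0$ for $t\le k$. A date $t>k$ is *open* if $v_{t-1}>0$ and $L_{t-1}\le t/T+\ell$. Then

$$(\xi_t,\ L_t-L_{t-1})=\begin{cases}(z_t,\ z_t^2)&\text{if $t$ is open and }|z_t|\le a\quad(\textit{kept}),\\ (0,\ \ell)&\text{if $t$ is open and }|z_t|>a\quad(\textit{dropped}),\\ (0,\ 0)&\text{if $t$ is not open.}\end{cases}$$

Dropping large increments creates bias when the shocks are skewed. The penalty limits how often this can happen.

Next define

$$S_n=\sum_{t\le n}\xi_t,\qquad Q_n=\sum_{t\le n}\xi_t^2,\qquad Y_n=S_n-\min_{0\le t\le n}S_t.$$

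The time-transformed series is

$$\tilde y(r)=Y_{g(r)},\qquad g(r)=\min\{n\ge0:Q_n\ge r\},\qquad 0\le r\le Q_T.$$

The paced statistics are

$$SPADF=\sup_{r_0\le r_2\le Q_T\wedge1}DF(\tilde y;0,r_2),\qquad GSPADF=\sup_{\substack{r_0\le r_2\le Q_T\wedge1\\0\le r_1\le r_2-r_0}}DF(\tilde y;r_1,r_2),$$

where an empty supremum is $-\infty$. Large values lead to rejection. Both statistics are scale invariant.

The randomized versions $SPADF^*$ and $GSPADF^*$ are computed after appending independent fair coin tosses $\xi_{T+1},\dots,\xi_{2T}\in\{\pm T^{-1/2}\}$. Then $Q_{2T}\ge1$, and $r_2$ runs up to 1.

**Assumption 3.** $\ell\to0$, $h=o(a^2)$ and $h\log T=o(\ell)$. For every $\gamma>0$, $a^\gamma=o(\ell)$ and $T^\gamma h\to\infty$.

One choice is $h\sim e^{-\sqrt{\log T}}$, $a=h^{1/3}$ and $\ell=1/\log T$.

**Theorem 1.** *Let Assumptions 1 and 3 and the null hypothesis hold.*

*(i) Along every sequence of processes in $\mathcal P_0$,*

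$$SPADF\le SPADF^*\Rightarrow\mathcal S,\qquad GSPADF\le GSPADF^*\Rightarrow\mathcal{GS}.$$

*(ii) Moreover, $SPADF\Rightarrow\mathcal S$ and $GSPADF\Rightarrow\mathcal{GS}$ if, for some $\kappa<1/2$, one of the following holds:*

- *(a) $P(\underline\sigma_T\le\sigma_t\le T^\kappa\underline\sigma_T\text{ for all }t)\to1$ for some non-random $\underline\sigma_T>0$;*
- *(b) Assumption 2 holds with $R_T\le T^\kappa$.*

Let $c$ be a continuity point of the law of $\mathcal S$, and let $\alpha=P(\mathcal S>c)$. Since part (i) covers every sequence, the theorem gives

$$\lim_{T\to\infty}\ \sup_{P\in\mathcal P_0}P(SPADF>c)=\alpha,$$

and likewise for $GSPADF$. Condition (a) covers the volatility of KST. It also covers every volatility process with a weak limit in $D[0,1]$ whose infimum is almost surely positive, with or without leverage.

**Remark 1.** Part (i) remains true if at most $1/\ell$ of the increments $x_t$ are replaced by arbitrary adapted values. Price jumps therefore do not invalidate the test.

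The moment condition cannot be reduced to $p=2$. The argument is of the type introduced by Bahadur and Savage (1956).

**Proposition 2.** *Fix $T$. Suppose that a test has level $\alpha$ under every null process satisfying Assumption 1 without the bound on the $p$-th moment. Then its power is at most $\alpha$ against every alternative satisfying Assumption 1.*

## 4 The Case of an Explosive Regime

We first show that robustness costs no local power when volatility is constant.

**Theorem 2.** *Let Assumptions 1 and 3 hold with $\sigma_t=\sigma>0$. Let $\delta_t=c(t/T)/T$ for a step function $c(\cdot)$. Then $SPADF$ and $GSPADF$ differ by $o_p(1)$ from the corresponding suprema of $DF$ for the path $y_{\lfloor rT\rfloor}/(\sigma\sqrt T)$.*

For general volatility, we distinguish two regimes and define

$$\rho_T=\begin{cases}\sqrt{1+\log R_T}&\text{if }R_T\le T^\kappa\text{ for a fixed }\kappa<1/2\quad\text{(regime I)},\\ \log R_T&\text{if }R_T\ge T^\kappa\text{ for a fixed }\kappa>1/2\quad\text{(regime II)}.\end{cases}$$

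**Theorem 3.** *Let Assumption 3 hold. Suppose that $r_0<\tau_2$ in regime I, and that $r_0<\tau_2-\tau_1$ in regime II.*

*(i) If $T\delta/\rho_T\to\infty$, then for every $c$,*

$$\inf_{P\in\mathcal P_1(\delta,R_T)}P(SPADF>c)\to1.$$

*The same holds for $GSPADF$.*

*(ii) If $T\delta/\rho_T\to0$, then every sequence of tests $\psi_T$ with $\limsup_T\sup_{P\in\mathcal P_0}E_P\psi_T\le\alpha$ satisfies*

$$\limsup_T\inf_{P\in\mathcal P_1(\delta,R_T)}E_P\psi_T\le\alpha.$$

Under the volatility of KST, the feasible test is thus consistent whenever $T\delta\to\infty$. This includes mildly explosive as well as fixed roots. By truncating $\sigma_t$, the same conclusion holds for any predictable volatility with $\max_t\sigma_t=O_p(1)$ and $\max_t\sigma_t^{-1}=O_p(1)$. A fixed root is detected as long as $\log R_T=o(T)$, and no valid test detects it uniformly when $\log R_T/T\to\infty$.

**Remark 2.** The two lower bounds have different causes. In regime I, the bubble is undetectable even with Gaussian shocks and known volatility. In regime II, occasional spikes in volatility allow the explosive drift to be represented exactly as skewness of martingale increments. For $R_T=T^{1/2+o(1)}$, the proofs place the boundary for $T\delta$ between $\sqrt{\log T}$ and $\log T$, but do not locate it more precisely.

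## 5 Conclusion

A sequential and paced deformation of time makes the homoskedastic critical values valid for all volatility processes, under a moment exponent that cannot be lowered. The resulting test matches the standard test under homoskedasticity. It is rate optimal on both sides of the transition at $R_T=\sqrt T$. The results are asymptotic, and we have not studied finite-sample performance or the practical choice of $(h,a,\ell)$. As in the theorems of KST, the shocks are serially uncorrelated.

## A Appendix: Proofs

The letter $C$ stands for constants that do not depend on $T$, and $\epsilon$ for small positive constants. We write $\phi=1+\delta$ and $R=R_T$. We take $T$ so large that $1/T\le a^2\le\ell\le1$. Except in the proof of Theorem 3(ii), we may assume that $p\le4$. By scale invariance, we may also assume that $1\le\omega_t\le R$ under Assumption 2.

We use three known facts.

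- **(F1)** If $E[d|X]=0$, then $\|X+d\|_p^2\le\|X\|_p^2+(p-1)\|d\|_p^2$ (Rio, 2009).
- **(F2)** For martingale differences $d_t$ and $1<r\le2$, $E\max_n|\sum_{t\le n}d_t|^r\le C_r\sum_tE|d_t|^r$. This combines the von Bahr–Esseen and Doob inequalities.
- **(F3)** On an enlarged space, a square-integrable martingale $M_n=\sum_{t\le n}d_t$ equals $W(\theta_n)$ for a Brownian motion $W$ and nondecreasing times with $\theta_0=0$. There is a filtration $\{\mathcal G_t\}$ to which $(M_t,\theta_t)$ is adapted, with $E[\Delta\theta_t|\mathcal G_{t-1}]=E[d_t^2|\mathcal G_{t-1}]$ and $E(\Delta\theta_t)^{p/2}\le CE|d_t|^p$ (Hall and Heyde, 1980, Theorem A.1).

**Lemma 1.** *Let $Ed=0$, $Ed^2=s^2$ and $E|d|^p\le\Lambda|s|^p$. There is $q(\Lambda)\in(0,1)$, depending only on $\Lambda$ and $p$, such that*

$$P\left(|m+d|>\tfrac12\sqrt{m^2+s^2}\right)\ge q(\Lambda)$$

*for every constant $m$ with $m^2+s^2>0$.*

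Proof: This is the Paley–Zygmund argument. For $Z=m+d$ we have $\|Z\|_p\le(1+\Lambda^{1/p})\|Z\|_2$. Hölder's inequality gives

$$\tfrac34\|Z\|_2^2\le\|Z\|_p^2\,P(|Z|>\|Z\|_2/2)^{1-2/p}.\qquad\blacksquare$$

We apply the lemma conditionally and put $q=q(K)$. On an open date, $z_t=m_t+s_te_t$ with the predictable coefficients

$$m_t=\frac{\delta_t|y_{t-1}|}{\sqrt{Tv_{t-1}}},\qquad s_t=\frac{\operatorname{sgn}(y_{t-1})\sigma_t}{\sqrt{Tv_{t-1}}}.$$

Call an open date *calm* if $m_t^2+s_t^2\le4a^2$, and *wild* otherwise. Let $d_t=s_te_t$ on calm dates and $d_t=0$ on all other dates. Then $M_n=\sum_{t\le n}d_t$ is a martingale. Let $D_n$ be the sum of $m_t$ over the dates $t\le n$ that are both calm and kept.

**Lemma 2.** *Let Assumptions 1 and 3 hold, with any coefficients $\delta_t$. The expected number of wild dates is at most $C/\ell$, and*

$$EM_T^2\le C,\qquad\sum_tE|d_t|^p\le Ca^{p-2},\qquad E\sum_t|\xi_t-d_t-\Delta D_t|\le\frac{Ca^{1-2/p}}{\ell}\to0.$$

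Proof: The ledger moves only on open dates, and then by at most $\ell$. Hence $L_t\le t/T+2\ell\le3$. It follows that at most $3/\ell$ dates are dropped and that $\sum_{t\text{ open}}\min(z_t^2,a^2)\le3$.

By Lemma 1, a wild date is dropped with conditional probability at least $q$. The expected number of wild dates is therefore at most $3/(q\ell)$.

On a calm date, Lemma 1 gives $E[\min(z_t^2,a^2)|\mathcal F_{t-1}]\ge qs_t^2/4$. Thus $EM_T^2=E\sum_{t\text{ calm}}s_t^2\le12/q$. Since $|s_t|\le2a$ on calm dates, $\sum_tE|d_t|^p\le12K(2a)^{p-2}/q$.

Finally, $\xi_t-d_t-\Delta D_t$ equals $\xi_t$ on wild dates and $-d_t$ on calm dropped dates, and it is zero otherwise. By $|\xi_t|\le a$ and Hölder's inequality, the sum of its absolute values is at most

$$a\cdot\#\{\text{wild dates}\}+(3/\ell)^{1-1/p}\Big(\sum_t|d_t|^p\Big)^{1/p}.$$

Taking expectations completes the proof. $\blacksquare$

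For $t\ge k$, write

$$U_t=kv_t=\sum_{j\le t}w_{tj}x_j^2,\qquad w_{tj}=\lambda^{t-\max(j,k)}.$$

Then $\sum_jw_{tj}=k$, $\sum_tw_{tj}\le k$, $\lambda^k\ge1/4$ and $z_t^2=hx_t^2/U_{t-1}$.

The next lemma shows that $Q_n$ follows calendar time without any smoothness of volatility. Its last step is a telescoping argument, similar in spirit to that of Gibbs and Candès (2021).

**Lemma 3.** *Let Assumptions 1 and 3 hold, and let $R\le T^\kappa$ with $\kappa<1/2$. Suppose that either (a) the null hypothesis holds and $1\le\sigma_t\le R$, or (b) Assumption 2 holds and $0\le T\delta=O(\log T)$. Put $T_2=T$ under the null hypothesis. Then, with probability tending to one, every date in $(k,T_2]$ is kept. Moreover, $\max_{n\le T_2}|Q_n-n/T|=o_p(\ell)$.*

Proof: In case (a), set $\omega_t=\sigma_t$ and $\nu_t=1$. Let $\Omega_t=\sum_jw_{tj}\omega_j^2$, which lies in $[k,kR^2]$.

*Step 1: a lower bound for $U_t$.* Let $\chi_j=1(|x_j|>\omega_j/2)$. Lemma 1 gives $E[\chi_j|\mathcal F_{j-1}]\ge q$. For fixed $t$, the weights $b_j=w_{tj}\omega_j^2/R^2\in[0,1]$ are predictable, so $E[e^{-b_j\chi_j}|\mathcal F_{j-1}]\le e^{-qb_j/2}$. Since $\sum_jb_j\ge k/R^2$, Markov's inequality yields

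$$P\Big(\sum_jb_j\chi_j<\frac q4\sum_jb_j\Big)\le e^{-qk/(4R^2)}.$$

We have $k/R^2\ge T^\epsilon$. A union bound therefore shows that, with probability tending to one,

$$U_t\ge q\Omega_t/16\qquad\text{for all }k\le t\le T_2. \tag{A.1}$$

*Step 2: the shocks are negligible.* Let $\pi_t=\omega_t^2/\Omega_{t-1}\le R^2/k\le1$. Then

$$\log(\Omega_t/\Omega_{t-1})=\log(\lambda+\pi_t)\ge\pi_t/2-2/k.$$

Summing gives $\sum_t\pi_t\le4\log R+4/h$. In both cases (a) and (b),

$$E\sum_t\Big(\frac{\varepsilon_t^2}{\Omega_{t-1}}\Big)^{p/2}\le KB\,E\sum_t\pi_t^{p/2}\le C\Big(\frac{R^2}k\Big)^{p/2-1}\Big(\log R+\frac1h\Big).$$

Together with (A.1), this gives $\Gamma:=\max_{k<t\le T_2}\varepsilon_t^2/U_{t-1}=O_p(T^{-\epsilon})$.

*Step 3: the drift is negligible.* Only case (b) needs an argument. Since $\phi^{2k}\to1$, Doob's inequality gives $\max_{t\le T_1+2k}|y_t|=O_p(R\sqrt T)$. For these dates, (A.1) implies that $\delta|y_{t-1}|/\sqrt{U_{t-1}}=O_p(\delta R/\sqrt h)=O_p(T^{-\epsilon})$ uniformly.

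Now let $T_1+2k<t\le T_2$. We have $\sum_{i=t-k}^{t-1}x_i^2\le4U_{t-1}$, so some $j\in[t-k,t-1]$ satisfies $x_j^2\le4U_{t-1}/k$. Also $\varepsilon_j^2\le\Gamma U_{j-1}\le4\Gamma U_{t-1}$. The identity $\delta y_{t-1}=x_j-\varepsilon_j+\delta\sum_{i=j}^{t-1}x_i$ then gives

$$\delta|y_{t-1}|/\sqrt{U_{t-1}}\le2\left(k^{-1/2}+\Gamma^{1/2}+\delta k^{1/2}\right).$$

Consequently, $\vartheta:=1/k+\max_{k<t\le T_2}x_t^2/U_{t-1}=O_p(T^{-\epsilon})$.

*Step 4: telescoping.* We have $U_t/U_{t-1}=1+z_t^2/h-1/k$, and $|\log(1+u)-u|\le u^2$ for $|u|\le1/2$. Let $G_n=\sum_{k<t\le n}z_t^2$. On $\{\vartheta\le1/2\}$, summation gives

$$|G_n-(n-k)/T|\le h|\log(U_n/U_k)|+\vartheta(G_n+1).$$

The logarithm is $O_p(\log T)$ uniformly in $n\le T_2$. This follows from (A.1) and from $U_n\le\sum_{t\le T_2}x_t^2$, whose expectation is polynomial in $T$. Thus

$$\max_{n\le T_2}|G_n-n/T|=O_p(h\log T)=o_p(\ell).$$

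Also $\max_tz_t^2\le h\vartheta=o_p(a^2)$. By induction on $t$, with probability tending to one every date in $(k,T_2]$ is open and kept, and $L_n=Q_n=G_n$. $\blacksquare$

The last lemma keeps the level away from zero. For multiscale bounds of this kind, see Gurel-Gurevich, Peres and Zeitouni (2014).

**Lemma 4.** *Under Assumptions 1 and 2, let $Z=\sum_{j\le n}b_j\nu_je_j$ with non-random $b_j$. Suppose that $\{1,\dots,n\}$ is divided into $J\ge2$ consecutive groups. Let $\beta_i^2>0$ be the sum of $b_j^2$ over group $i$, and suppose that $\beta_{i+1}\le\beta_i/J$. Then $P(|Z|\le\beta_J/4)\le\gamma_J$, where $\gamma_J$ depends only on $(J,p,K,B)$ and tends to zero as $J\to\infty$.*

Proof: Let $Z_i$ be the sum over group $i$, and let $E_i$ denote expectation given the past of that group. Then $E_iZ_i^2\ge\beta_i^2$, and (F1) gives $E|Z_i|^p\le C\beta_i^p$.

Call $i$ regular if $E_i|Z_i|^p\le\Lambda\beta_i^p$. By two applications of Markov's inequality, at least $J/2$ indices are regular, except with probability $C/\Lambda$.

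At a regular index, Lemma 1 shows that $|Z_1+\dots+Z_i|>\beta_i/2$ has conditional probability at least $q(\Lambda)$. Regularity is known before the group starts. Hence the probability that there are at least $J/2$ regular indices and that the inequality fails at all of them is at most $(1-q(\Lambda))^{J/2}$.

Chebyshev's inequality gives $P(|Z_{i+1}+\dots+Z_J|>\beta_i/4)\le C/J^2$ for each $i$. Therefore

$$P(|Z|\le\beta_J/4)\le C/\Lambda+(1-q(\Lambda))^{J/2}+C/J.$$

Let $\gamma_J$ be the infimum of the right-hand side over $\Lambda$. $\blacksquare$

**Proof of Proposition 1:** By Brownian scaling, $P(DF(W;0,s)>c+1)$ does not depend on $s$. It is positive because Wiener measure has full support. The event that $DF(W;0,2^{-i})>c+1$ for infinitely many $i$ thus has positive probability, and by Blumenthal's law it has probability one. Choose a finite set $I\subset\{2^{-i}:i\ge1\}$ such that the inequality holds for some $s\in I$ with probability at least $1-\gamma$. Then choose $b\in(0,1)$ such that $s/(s+b^2(1-s))>r_0$ for all $s\in I$.

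Let $W_T(r)=T^{-1/2}\sum_{t\le rT}e_t$, and let $s^*$ be the smallest $s\in I$ with $DF(W_T;0,s)>c+1$. Set $\sigma_t=1$ for $t\le s^*T$ and $\sigma_t=b$ afterwards. If there is no such $s$, set $\sigma_t=1$ throughout. This volatility is predictable, and $\liminf_TP(s^*\text{ exists})\ge1-\gamma$.

On $\{s^*=s\}$, the sample equals the one generated from the same $e_t$ with a non-random break at $s$. In that model, $\bar\omega^2=s+b^2(1-s)$ and $\eta(s)=s/\bar\omega^2>r_0$. Also, $\hat{\bar\omega}$ is consistent and $\hat\eta^{-1}$ is uniformly consistent (KST, Proposition 2 and its proof). Their path therefore satisfies

$$f(r)=W_T(\bar\omega^2r)/\bar\omega+o_p(1)$$

uniformly on $[0,\eta(s)]$. A change of variables gives $DF(f;0,\eta(s))=DF(W_T;0,s)+o_p(1)$. Since $I$ is finite, the result follows. $\blacksquare$

**Proof of Theorem 1:** (i) The inequalities hold because the randomized statistics take the supremum over more windows. Under the null hypothesis, $D_n=0$. Extend $M$ by setting $d_t=\xi_t$ for $T<t\le2T$. The bounds of Lemma 2 continue to hold, and they imply that $\max_t|d_t|=o_p(1)$. Hence

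$$\max_n|S_n-M_n|=o_p(1),\qquad\sum_t|\xi_t^2-d_t^2|\le\big(a+\max_t|d_t|\big)\sum_t|\xi_t-d_t|=o_p(1).$$

Write $M_n=W(\theta_n)$ by (F3). By (F2),

$$E\max_n\Big|\theta_n-\sum_{t\le n}d_t^2\Big|^{p/2}\le Ca^{p-2}\to0.$$

Since $Q_{2T}\le4$, uniform continuity of $W$ on $[0,5]$ yields $\max_n|S_n-W(Q_n)|=o_p(1)$. The increments of $Q_n$ are at most $a^2$, and $Q_{2T}\ge1$. Therefore

$$\sup_{r\le1}\Big|\tilde y(r)-\big(W(r)-\min_{s\le r}W(s)\big)\Big|=o_p(1).$$

By Lévy's theorem, the process in parentheses has the law of $|W|$.

The functional $DF$ depends on a path only through its square. It is continuous in the supremum norm, uniformly over windows of length at least $r_0$, at every continuous path that vanishes on no interval. The continuous mapping theorem proves (i).

For Remark 1, define $d_t$ from the uncontaminated value $s_te_t$. At most $4/\ell$ open dates have $|s_te_t|>a$, and $\sum_{t\text{ open}}\min(s_t^2e_t^2,a^2)\le4$. On each of the at most $1/\ell$ contaminated dates, $|\xi_t-d_t|\le a+|d_t|$. Lemma 2 thus holds with larger constants, and the argument above applies.

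(ii) In case (a), truncate $\sigma_t$ to the stated band. This changes the sample with probability $o(1)$. In both cases, Lemma 3 gives $Q_T\to1$ in probability. The limit of $DF(\tilde y;r_1,r_2)$ is continuous in $(r_1,r_2)$ on the compact set of windows. Restricting $r_2$ to be at most $Q_T$ therefore changes each supremum by $o_p(1)$. $\blacksquare$

**Proof of Proposition 2:** Let $y_t$ follow the alternative. Let $J_t$ be i.i.d. Bernoulli variables with mean $\pi$, independent of everything else, and put

$$\varepsilon_t'=\varepsilon_t+\delta_ty_{t-1}(1-J_t/\pi).$$

Given $\mathcal F_{t-1}$ and $J_1,\dots,J_{t-1}$, this variable has mean zero and finite variance. Its partial sums thus form a null process of the stated kind. With probability at least $1-T\pi$, we have $\varepsilon'_t=\Delta y_t$ for all $t$. The power is therefore at most $\alpha+T\pi$. Let $\pi\to0$. $\blacksquare$

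**Proof of Theorem 2:** Take $\sigma=1$. By the usual local-to-unity invariance principle, $y_{\lfloor rT\rfloor}/\sqrt T$ converges weakly to the solution of $dZ=c(r)Z\,dr+dW$ with $Z(0)=0$. This limit is continuous and vanishes on no interval. In particular, $\max_t|x_t-e_t|=O_p(T^{-1/2})$.

By (F2), $\max_n|\sum_{t\le n}(x_t^2-1)|=O_p(T^{2/p})$. The weights $w_{tj}$ are monotone in $j$, so summation by parts gives $\max_t|v_t-1|=O_p(T^{2/p}/k)=o_p(h)$. Hence $\max_tz_t^2=o_p(a^2)$, and $\sum_{k<t\le n}z_t^2=n/T+O_p(h)$ uniformly in $n$. With probability tending to one, all dates after $k$ are therefore kept, and $Q_n=n/T+o_p(1)$ uniformly.

Let $S'_n=\sum_{t\le n}\operatorname{sgn}(y_{t-1})x_t$. Its first $k$ terms are negligible after division by $\sqrt T$. The coefficients $v_{t-1}^{-1/2}-1$ are predictable and uniformly $o_p(1)$. Lenglart's inequality for the martingale part and a direct bound for the drift give

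$$\max_n|S_n-S'_n/\sqrt T|=o_p(1).$$

The sequence $|y_n|-S'_n$ starts at zero and is nondecreasing. It increases at date $t$ only if the sign of $y$ changes, in which case $|y_t|\le|x_t|$. Considering the last such date, we obtain

$$|y_n|-\max_t|x_t|\le S'_n-\min_{0\le t\le n}S'_t\le|y_n|.$$

Thus $\tilde y(r)=|y_{\lfloor rT\rfloor}|/\sqrt T+o_p(1)$ uniformly over $r\le Q_T\wedge1$. The continuity properties of $DF$ used for Theorem 1 finish the proof. $\blacksquare$

**Proof of Theorem 3(i):** It suffices to treat $SPADF$ along an arbitrary sequence of alternatives. Choose $\tau\in(\tau_1,\tau_2)$ with $\tau>r_0$ in regime I, and with $\tau-\tau_1>r_0$ in regime II. Put $n=\lfloor\tau T\rfloor$. Then $Q_n\le L_n\le\tau+2\ell<1$ for large $T$. We will show that

$$P(Q_n\ge r_0)\to1\qquad\text{and}\qquad D_n\to\infty\text{ in probability}. \tag{A.2}$$

To see that this suffices, note that $D_t$ is nondecreasing up to $T_2$. Lemma 2 then gives $Y_t=D_t+O_p(1)$ uniformly over $t\le n$. With probability tending to one,

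$$SPADF\ge DF(\tilde y;0,Q_n)\ge\frac{Y_n^2-1}{2\max_{t\le n}Y_t}=\frac{D_n}2+O_p(1).$$

No observation after date $n$ enters this bound. After passing to subsequences, one of the following two cases applies.

*Case 1: $T\delta/\log(TR)\to\infty$.* Let $N$ be the least integer with $\phi^N\ge(TR)^4$. Then $N=o(T)$.

Fix $J$. Apply Lemma 4 to $y_{T_1+JN}$, taking $\{1,\dots,T_1+N\}$ as the first group and groups of length $N$ thereafter. For large $T$,

$$\beta_{i+1}/\beta_i\le R\sqrt T\phi^{-N}\le1/J,\qquad\beta_J\ge(TR)^4/(1+\bar\delta).$$

Let $\mathcal E=1+\max_t|\varepsilon_t|=O_p(RT^{1/p})$, and let $n_0$ be the first $t\ge T_1$ with $\delta|y_t|\ge T\mathcal E$. Lemma 4 gives $P(n_0>T_1+JN)\le\gamma_J+o(1)$. Since $J$ is arbitrary, $n_1:=\max(n_0+1,k)=T_1+o_p(T)$.

The rest of this case is a pathwise argument. By induction, for $n_0<t\le T_2$,

$$|x_t-\delta y_{t-1}|\le\delta|y_{t-1}|/T.$$

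Thus $x_t$ has the sign of $y_{t-1}$, and $|y_t|$ increases. By this and the definition of $n_0$, every $j<t$ satisfies $|x_j|\le(1+1/T)\delta|y_{t-1}|$. Since $v_{t-1}$ is a weighted average of these $x_j^2$, we obtain, for $n_1<t\le T_2$,

$$z_t>0,\qquad\frac{1-4/T}T\le z_t^2\le\frac{hx_t^2}{x_{t-1}^2}\le Ch\le a^2.$$

None of these dates is dropped. On an open date, $L_t-t/T$ falls by at most $4/T^2$. On any other date, it exceeds $\ell$. Since $L_{n_1}-n_1/T\le2\ell$, it follows that

$$Q_n-Q_{n_1}=L_n-L_{n_1}\ge\frac{n-n_1}T-\ell-\frac4T=\tau-\tau_1+o_p(1).$$

This proves the first part of (A.2) in regime II. In regime I, we add $Q_{n_1}\ge Q_{T_1}=\tau_1+o_p(1)$, which follows from Lemma 3 applied to the null process with the same shocks.

Finally, $S_n-S_{n_1}\ge(Q_n-Q_{n_1})/a\to\infty$ in probability. By Lemma 2, $D_n\to\infty$ as well.

*Case 2: regime I with $T\delta=O(\log T)$.* By Lemma 3, $Q_n\to\tau$ in probability, and all dates in $(k,n]$ are kept with probability tending to one.

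Fix $\tau'\in(\tau_1,\tau)$, and put $n'=\lfloor\tau'T\rfloor$ and $\mathcal T=\{n',\dots,n-1\}$. Write

$$y_t=\sum_{j\le t}b_{tj}\nu_je_j,\qquad b_{tj}=\omega_j\prod_{i=j+1}^t(1+\delta_i),\qquad H_t^2=\sum_{j\le t}b_{tj}^2.$$

For $t\le n$, $H_t$ is nondecreasing, $H_t^2\ge V_t:=\sum_{j\le t}\omega_j^2$, and $Ey_t^2\le CH_t^2$.

Comparison with the first $k$ coefficients shows that $\max_jb_{tj}^2/H_t^2\le R^2\phi^{2k}/k\to0$, uniformly on $\mathcal T$. For fixed $J$, we can therefore form consecutive groups whose shares of $H_t^2$ are, up to $o(1)$, proportional to $(2J)^{-2i}$. By Lemma 4, there is $c_J>0$ such that, for large $T$,

$$P(|y_t|\le c_JH_t)\le\gamma_J\qquad(t\in\mathcal T). \tag{A.3}$$

Next, $Ex_j^2\le C(\omega_j^2+\delta^2H_{j-1}^2)$. Using $\sum_tw_{tj}\le k$, we get

$$\sum_{t\in\mathcal T}\frac{Ev_t}{H_t^2}\le CT\delta^2+C\sum_{j\le T}\frac{\omega_j^2}{V_{\max(j,n')}}\le C\Big(1+\log\frac{V_T}{V_{n'}}\Big)\le C\rho_T^2. \tag{A.4}$$

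Apply Markov's inequality to (A.3) and (A.4). Except with probability $4\gamma_J+C/J$, at least half of the dates in $\mathcal T$ satisfy both $|y_t|>c_JH_t$ and $v_t\le J\rho_T^2H_t^2/T$. For these dates,

$$m_{t+1}\ge\frac{c_J\delta}{\sqrt J\rho_T}.$$

Only $O_p(1/\ell)=o_p(T)$ dates are wild. Hence $D_n\ge c'_JT\delta/\rho_T$ for some $c'_J>0$, except with probability $4\gamma_J+C/J+o(1)$. Letting $T\to\infty$ and then $J\to\infty$ proves (A.2). $\blacksquare$

**Proof of Theorem 3(ii):** Take $\delta_t=0$ after $T_2$.

*Regime I.* Let $e_t$ be i.i.d. $N(0,1)$ and $\sigma_t=R^{t/T}$. The Kullback–Leibler divergence of the null law $P_0$ from the alternative law $P_1$ is

$$E_0\log\frac{dP_0}{dP_1}=\frac12\sum_t\frac{\delta_t^2E_0y_{t-1}^2}{\sigma_t^2}\le\frac{T\delta^2}2\sum_{i=1}^TR^{-2i/T}\le\frac{C(T\delta)^2}{1+\log R}\to0.$$

Pinsker's inequality gives the result.

*Regime II.* We construct a mixture of alternatives that has exactly the law of a process in $\mathcal P_0$.

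*Step 1: the alternatives.* Put $\beta=\frac12\sqrt{\delta/\bar\delta}\le\frac12$ and $b=4\delta/\beta$, so that $b^2=64\bar\delta\delta$. Let $e_t$ be i.i.d. fair signs. Independently, let $A_t$ be i.i.d. with $P(A_t=2^i)=\pi_i$, where $\pi_0=1-\beta$ and $\pi_i=\beta2^{-i}$ for $i\ge1$. Set $H_0=1$ and

$$H_t^2=H_{t-1}^2\{\phi^2+2(p-1)b^2A_t^2\},\qquad\omega_t=bH_{t-1}A_t,\qquad\nu_t=\max\{1,|y_{t-1}|/H_{t-1}\}.$$

Generate $y_t$ from (1) with $\sigma_t=\omega_t\nu_t$.

Condition on $A=(A_1,\dots,A_T)$, so that $H_t$ and $\omega_t$ are non-random. If $\|y_{t-1}\|_p\le H_{t-1}$, then $E\nu_t^p\le2$, and (F1) gives $\|y_t\|_p\le H_t$. By induction, Assumption 2 holds with a ratio of at most $H_T\max_tA_t$.

We have $\sum_{i\ge1}2^{-i}\log(1+s^24^i)\le Cs$ for $s>0$, as is seen by splitting the sum at $2^is=1$. Therefore

$$E\log(H_t^2/H_{t-1}^2)\le C\delta+C\beta\sqrt\delta\le C\delta.$$

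Also, $P(\max_tA_t>u)\le2T\beta/u$ for $u\ge1$, and $T\beta\le C\sqrt T(1+T\delta)$. Hence

$$\log\big(H_T\max_tA_t\big)\le\tfrac12\log T+O_p(1+T\delta).$$

Since $R\ge T^\kappa$ with $\kappa>1/2$ and $T\delta=o(\log R)$, the conditional process belongs to $\mathcal P_1(\delta,R)$ with probability tending to one.

*Step 2: the mixture is a null process.* Now condition only on $(A_j,e_j)_{j<t}$. Then

$$x_t=\zeta_t(\mu_t+A_te_t),\qquad\zeta_t=bH_{t-1}\nu_t,\qquad\mu_t=\delta_ty_{t-1}/\zeta_t,$$

where $\zeta_t$ and $\mu_t$ are known and $|\mu_t|\le\delta/b=\beta/4\le1/8$.

We split the law of $\mu_t+A_te_t$ into centred two-point laws by matching first moments, as in Pinelis (2009). Its atoms are $u_i^+$ and $-u_i^-$, where $u_i^\pm=2^i\pm\mu_t$, and each has mass $\pi_i/2$.

Partition $(0,\infty)$ into consecutive intervals $I_0^+,I_1^+,\dots$ of lengths $\pi_iu_i^+/2$. Partition it again into intervals $I_i^-$ of lengths $\pi_iu_i^-/2$. For $i\ge1$, all these lengths exceed $\beta/4$, so both families do cover $(0,\infty)$. The right endpoints of $I_i^+$ and $I_i^-$ differ by $|\mu_t|\sum_{j\le i}\pi_j\le\beta/4$. Hence the overlap $o_{ij}=|I_i^+\cap I_j^-|$ is zero unless $|i-j|\le1$.

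For each pair $(i,j)$, place mass $o_{ij}/u_i^+$ at $u_i^+$ and mass $o_{ij}/u_j^-$ at $-u_j^-$. Each of these measures has mean zero, and their sum is the law of $\mu_t+A_te_t$. When $o_{ij}>0$, the ratio $u_i^+/u_j^-$ lies in $[1/3,3]$. The corresponding standardized two-point variable is therefore bounded by $\sqrt3$.

Generate $x_t$ by first drawing the pair $(i,j)$, with probability equal to the total mass of its measure, and then drawing one of its two atoms. The atom determines $(A_t,e_t)$. Include the pair for date $t$ in $\mathcal F_{t-1}$. In this filtration, $x_t=\sigma'_te'_t$, where $\sigma'_t=\zeta_t\sqrt{u_i^+u_j^-}$ is predictable. The variable $e'_t$ has conditional mean zero and conditional variance one, and $|e'_t|\le\sqrt3$. The unconditional law of the sample is thus that of a process in $\mathcal P_0$.

It follows that the average over $A$ of the conditional rejection probability of $\psi_T$ is at most $\alpha+o(1)$. By Step 1, the infimum over $\mathcal P_1(\delta,R)$ is also at most $\alpha+o(1)$. $\blacksquare$
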